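\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{The domain of the Monge-Amp\`ere operator on quaternionic manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\cd{\mathcal{D}}
\def\cl{\mathcal{L}}
\def\eps{\varepsilon}
\def\tr{\operatorname{tr}}
\def\qed{ Q.E.D. }

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle
\begin{abstract}
On an arbitrary quaternionic manifold of dimension $4n>4$ we determine
the largest class of plurisubharmonic sections on which Alesker's
Monge-Amp\`ere operator is continuous along decreasing sequences. It is
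described by the finiteness of a capacitary norm. For every $k\leq n$,
the Aleksandrov and Chern-Levine-Nirenberg type theorems for $k$-fold
products hold with such a norm in place of the uniform one, and the
convergence theorem has a converse. We also show that every
plurisubharmonic section is locally a decreasing limit of smooth
strictly plurisubharmonic ones. All the results hold on arbitrary
hypercomplex manifolds too.
\end{abstract}

\tableofcontents \setcounter{section}{-1}

\section{Introduction.}

The complex Monge-Amp\`ere operator was extended beyond smooth
plurisubharmonic (psh) functions in three stages. The
Chern-Levine-Nirenberg estimate takes care of continuous functions.
Bedford and Taylor \cite{BT} treated locally bounded functions and
monotone limits, and Xing \cite{X1}, \cite{X2} related the convergence
of Monge-Amp\`ere measures to a capacity of order $n-1$. Finally Cegrell
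\cite{Ce} and B\l ocki \cite{B1}, \cite{B2} found the largest class on
which the operator is continuous along decreasing sequences.

On the flat quaternionic space $\HH^n$ the first stage is due to Alesker
\cite{A1}. Locally bounded functions were treated by Wan and Wang
\cite{WW} and by Wan and Zhang \cite{WZ}. Cegrell's classes and the
domain of the operator were studied by Wan \cite{W1}, \cite{W2}.
Recently Gentili, Trusiani and Vezzoni \cite{GTV} developed a finite
energy theory on compact locally flat HKT manifolds. These works depend
on flatness, which makes it possible to regularize by convolution and to
solve the Dirichlet problem in balls.

Without flatness, to our knowledge, only the first stage has been
reached: by Alesker and Verbitsky \cite{AV} on hypercomplex manifolds,
and by Alesker \cite{A2} on quaternionic manifolds. On a quaternionic
manifold $M^{4n}$, $n>1$, the Hessian is replaced by the Baston operator
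$\Delta$, which acts on sections of a real line bundle $\cl$. Let
$P'(M)$ be the set of continuous psh sections, and let $P''(M)$ consist
of those which are locally uniform limits of smooth strictly psh
sections. The main theorem of \cite{A2} (Theorems 6.7 and 6.9 there)
defines $\Delta h_1\wedge\dots\wedge\Delta h_k$ for $h_i\in P''(M)$ and
proves its continuity under uniform convergence. The equality
$P'(M)=P''(M)$ is stated there as an expectation (Remark 6.4).

\medskip

Here we carry out the other two stages on every quaternionic manifold.
To state the results, take a small coordinate ball $B$ over which $\cl$
is trivialized. The capacity $c_p(G)$ of an open set $G\subset B$ is the
supremum of the masses of $(\Delta w)^p$ on $G$, over smooth psh $w$
with $-1\leq w\leq 0$. Put
$$\|f\|_{k,U}=\Big(k\int_0^\infty t^{k-1}\,
c_{k-1}\big(U\cap\{|f|>t\}\big)\,dt\Big)^{1/k}.$$
Let $\cd_k(M)$ be the set of upper semicontinuous psh sections for which
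this quantity is locally finite. It contains all locally bounded psh
sections, and uniform convergence implies convergence in $\|\cdot\|_k$.
The following theorem summarizes Theorems \ref{T:approx},
\ref{T:product}, \ref{T:monotone}, \ref{T:converse} and \ref{T:domain}.

\begin{theorem}\label{T:main}
Let $M^{4n}$, $n>1$, be a quaternionic manifold, and let $1\leq k\leq n$.

(1) Every psh section is locally a decreasing limit of smooth strictly
psh sections. In particular $P'(M)=P''(M)$.

(2) The product $\Delta h_1\wedge\dots\wedge\Delta h_k$ extends to
$\cd_k(M)$. Its mass is locally bounded by $C\prod_i\|h_i\|_k$, and it is
continuous with respect to $\|\cdot\|_k$. In particular it is continuous
along decreasing and increasing sequences in $\cd_k(M)$.

(3) Let $h_j\to h$ in $L^1_{loc}$, where all the sections belong to
$\cd_k(B)$ and coincide outside a compact subset of $B$. Then
$(\Delta h_j)^k\to(\Delta h)^k$ if and only if $\|h_j-h\|_{k,B}\to0$.

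(4) The class $\cd_n(M)$ is the exact domain of the Monge-Amp\`ere
operator. Namely, if a psh section $h$ is not in $\cd_n(M)$, then on some
ball there are smooth psh sections $h_j\downarrow h$ such that the masses
of $(\Delta h_j)^n$ on a compact set tend to infinity.
\end{theorem}

In Section \ref{S:special} we also describe $\cd_k$ by energy conditions
of B\l ocki's type. For example, on an 8-dimensional quaternionic
manifold the domain of the Monge-Amp\`ere operator consists precisely of
the psh sections of class $W^{1,2}_{loc}$. As far as we know, the
capacitary description of the domain is new even for $\HH^n$.

\medskip

The proof has two main ingredients. The first one is a $C^{1,1}$
estimate for psh envelopes, which replaces both convolution and the
Dirichlet problem. The idea of regularizing through an obstacle problem
is taken from Harvey, Lawson and Pli\'s \cite{HLP}, and our estimate
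adapts the three point argument of Ishii and Lions \cite{IL} for Bellman
equations. The second ingredient is a reverse Chern-Levine-Nirenberg
inequality: if $v\leq u$ and $u=v$ near the boundary, then $\|u-v\|_k^k$
is bounded by a difference of suitably weighted masses of $(\Delta v)^k$
and $(\Delta u)^k$. Estimating capacities by the comparison principle is
a standard device of the complex theory, and statement (3) is modelled
on Xing's results. The use of envelopes in (4) follows \cite{B2} and
\cite{Ce}. Choquet integrals for the top order capacity were studied on
K\"ahler manifolds in \cite{GSZ}.

\begin{remark}
For $1<k<n$ we do not prove that $\cd_k$ is the largest class on which
$(\Delta h)^k$ is defined. We prove the weak type version of this:
the condition $c_{k-1}(\{h<-t\})=O(t^{-k})$ is locally necessary. Thus
both the order of the capacity and the exponent are sharp for every $k$.
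\end{remark}

\section{Plurisubharmonic sections and adapted charts.}\label{S:charts}

Let $M$ be a quaternionic manifold of real dimension $N=4n$, $n>1$. In
the notation of \cite{A2} put $\cl=(\det\mathcal H_0^*)_\RR$ and
$\Lambda^p=\wedge^{2p}\mathcal E_0^*[-2p]_\RR$. The line bundles $\cl$
and $\Lambda^n$ are oriented, and the wedge product on
$\bigoplus_p\Lambda^p$ is commutative. The Baston operators
$$\Delta\colon C^\infty(M,\cl\otimes\Lambda^{p-1})\to
C^\infty(M,\Lambda^p),\qquad 1\leq p\leq n,$$
have order two. We need only the following known facts.

\medskip

(B1) $\Lambda^1$ is the bundle of $\cl$-valued quaternionic Hermitian
forms on $TM$, and its positive elements are the non-negative forms. Up
to a positive constant, which we ignore, the principal symbol of $\Delta$
on $\cl$ is
$$\sigma(\xi)(X)=\sum_{i=0}^3\xi(I_iX)^2,$$
where $I_0=Id$ and $I_1,I_2,I_3$ is a standard local basis of the
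quaternionic structure (\cite{Ba}, \cite{Wang}; see also \cite{A2},
Section 7).

(B2) If $T=\Delta h_1\wedge\dots\wedge\Delta h_{p-1}$, then
$\Delta(fT)=\Delta f\wedge T$ for all smooth sections
$f,h_1,\dots,h_{p-1}$ of $\cl$ (\cite{A2}, Proposition 4.1).

(B3) Products of positive elements of $\Lambda^1$ are positive, and they
span $\Lambda^p$. The pairing $\Lambda^1\times\Lambda^{n-1}\to\Lambda^n$
is perfect. If $\beta\in\Lambda^1$ is positive definite, then
$T\wedge\beta^{n-p}$ is comparable to the norm of $T$ for positive
$T\in\Lambda^p$. If $\gamma\in\Lambda^1$ has quaternionic rank less than
$p$, then $\gamma^p=0$; in particular $\sigma(\xi)^2=0$. For this linear
algebra see \cite{AV} and \cite{A2}, Section 5.

(B4) For smooth psh sections on an open set $U$, the mass of
$\Delta h_1\wedge\dots\wedge\Delta h_p$ on a compact subset of $U$ is at
most $C\prod_i\sup_U|h_i|$ (\cite{A2}, Proposition 6.3).

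\begin{definition}
A section $h$ of $\cl$, with the value $-\infty$ allowed, is
{\itshape plurisubharmonic} if $h\in L^1_{loc}$, $\Delta h\geq0$ as a
generalized section, and $h(x)=\operatorname{ess\,lim\,sup}_{y\to x}h(y)$
for all $x$.
\end{definition}

Such a section is upper semicontinuous. For continuous $h$ this is the
definition of \cite{A2}.

The operator $\Delta$ has a term of order zero, which we cannot expect
to remove by a choice of trivialization. We choose the trivialization so
that this term is large and has a good sign.

\begin{lemma}\label{L:chart}
Every point of $M$ lies in a coordinate ball $B\subset\RR^N$ with the
following property. Near $\bar B$ one can trivialize $\cl$ and identify
$\Lambda^n$ with the bundle of densities, preserving orientations, so
that on $\bar B$:

(a) the forms $\beta:=\Delta(-1)$ and $\Delta|x-y|^2$, $y\in\bar B$, are
positive definite;

(b) there is a positive definite section $\beta^*$ of $\Lambda^1$ such that
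$$\int\Delta f\wedge T=-\int f\,\beta^*\wedge T$$
for all $f\in C_c^\infty(B)$ and $T=\Delta u_1\wedge\dots\wedge\Delta
u_{n-1}$ with smooth $u_i$;

(c) for each unit vector $\alpha\in\RR^N$ the value $(\Delta u)(\alpha)$
equals, up to a smooth positive factor,
$$L_\alpha u=\tr(s_\alpha^t\,D^2u\,s_\alpha)+b_\alpha\cdot Du-\lambda u.$$
Here the $N\times4$ matrix $s_\alpha$ and the vector $b_\alpha$ are smooth
in $(\alpha,x)$, $\lambda$ is a constant, and for some $\mu>0$ and all
$\xi\in\RR^N$
$$|\partial_\xi s_\alpha|\leq\mu|\xi|,\qquad
\xi\cdot\partial_\xi b_\alpha\leq\mu|\xi|^2,\qquad
\lambda\geq12\mu^2+4\mu+1,$$
matrices being measured in the Hilbert-Schmidt norm.
\end{lemma}
{\bf Proof.} Start with any coordinates centered at the point and any
positive trivialization. By (B1), $(\Delta u)(\alpha)$ is a positive
multiple of
$$L^0u=\tr(a^0D^2u)+b^0\cdot Du+c^0u,\qquad a^0=s^0(s^0)^t,\quad\tr a^0=1,$$
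where the columns of $s^0$ are proportional to the vectors $I_i\alpha$.
Multiply the trivializing section by $e^{-\lambda|x|^2/2}$. Up to a
positive factor, $L^0$ becomes
$$\tr(a^0D^2u)+(b^0-2\lambda a^0x)\cdot Du-\lambda\gamma u,\qquad
\gamma=1-\frac{c^0}{\lambda}-\lambda\,a^0x\cdot x+b^0\cdot x.$$
On the ball $B=\{|x|<1/\lambda\}$ we have $\gamma=1+O(1/\lambda)$ and
$D\gamma=O(1)$ as $\lambda\to\infty$, uniformly in $\alpha$. Put
$s_\alpha=s^0/\sqrt\gamma$ and $b_\alpha=(b^0-2\lambda a^0x)/\gamma$. Then
$$Ds_\alpha=O(1),\qquad b_\alpha=O(1),\qquad
Db_\alpha=-2\lambda a^0/\gamma+O(1).$$
Since $a^0\geq0$, the first two inequalities in (c) hold with $\mu$
independent of $\lambda$. Hence (c) holds for large $\lambda$. So does
(a), because $L_\alpha(-1)=\lambda$ and $L_\alpha|x-y|^2=2+O(1/\lambda)$.

Now identify $\Lambda^n$ with densities in any way that preserves
orientation. By (B3), the formal adjoint of the Baston operator with
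$p=n$ is a second order operator $\Delta^*$ from functions to sections of
$\Lambda^1$. By (B2),
$$\int g\,\Delta f\wedge T=\int f\,\Delta^*g\wedge T.$$
Mutually adjoint scalar operators of order two have the same principal
symbol, and the values of the forms $T$ span $\Lambda^{n-1}$ at every
point. Hence $\Delta^*$ has the symbol $\sigma$. Therefore, for
$g=e^{-A|x|^2}$ with $A$ large, $\Delta^*g$ is negative definite near $0$.
Shrink $B$ and multiply the identification by $g$. Then (b) holds with
$\beta^*=-\Delta^*g/g$. \qed

\medskip

We call such a ball $B$ an {\itshape adapted chart}. Our arguments are
local, so we fix $B$ and regard sections as functions. Non-positive
constants are psh, but positive ones are not.

The condition $\Delta u\geq0$ on 2-jets is a convex subequation on $B$ in
the sense of Harvey and Lawson \cite{HL}. It is regular, since its edge
is the kernel of a surjective bundle map. It is second order complete,
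since $\sigma(\xi)\neq0$ for $\xi\ne0$. Hence Theorem 1.1 of \cite{HL}
applies. It says that an upper semicontinuous function $u$, not
identically $-\infty$ on any component, is psh if and only if
$\Delta\varphi(x)\geq0$ whenever a $C^2$ function $\varphi$ touches $u$
from above at $x$. In particular the maximum of two psh functions is psh.

We will use a smooth substitute for the maximum. For smooth $f$ and
$\chi$ the chain rule reads
\begin{equation}\label{E:chain}
\Delta\chi(f)=\chi'(f)\Delta f+\chi''(f)\sigma(df)
+\big(f\chi'(f)-\chi(f)\big)\beta.
\end{equation}
Fix a smooth convex $\chi$ with $\chi(\tau)=0$ for $\tau\leq0$ and
$\chi(\tau)=\tau-1$ for $\tau\geq2$. For $\eps>0$ put
$$m_\eps(u,v)=v+\eps\chi(\tau),\qquad \tau=(u-v)/\eps.$$
This expression is non-decreasing in $u$ and in $v$, and
$$\max(u-\eps,v)\leq m_\eps(u,v)\leq\max(u,v).$$
It equals $v$ where $u\leq v$, and $u-\eps$ where $u\geq v+2\eps$. By
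(\ref{E:chain}),
\begin{equation}\label{E:max}
\Delta m_\eps(u,v)=\chi'\Delta u+(1-\chi')\Delta v
+\eps^{-1}\chi''\sigma(du-dv)+\eps(\tau\chi'-\chi)\beta.
\end{equation}
Both $\chi'$ and $\tau\chi'-\chi$ take values in $[0,1]$. Thus
$m_\eps(u,v)$ is smooth and psh whenever $u$ and $v$ are.

Given concentric balls $V\Subset V'\Subset B$ with center $y$, and $t>0$,
we can choose $A,r>0$ so that $a=A(|x-y|^2-r^2)$ satisfies $a\leq-t$ on
$\bar V$ and $a>t$ on $\partial V'$. We call $a$ a {\itshape barrier} for
$(V,V',t)$. It is strictly psh on $B$ by (a).

Finally, we use Dini's lemma in this form: if continuous functions $f_j$
decrease to $f$ on a compact set, and $f<g$ with $g$ continuous, then
$f_j<g$ for large $j$.

\section{Envelopes and smooth approximation.}\label{S:envelopes}

\begin{proposition}\label{P:envelope}
Let $V\Subset B$ be a ball. Let $w\leq f$ be smooth functions near
$\bar V$ such that $w$ is psh and $w=f$ near $\partial V$. Put
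$$v=\sup\{u\,|\ u\mbox{ is psh on }V,\ u\leq f\}.$$
Then $v$ is psh and of class $C^{1,1}$, $v=f$ near $\partial V$, and
$(\Delta v)^n=0$ almost everywhere on $\{v<f\}$. Moreover there are
smooth strictly psh functions $v^\eps$ near $\bar V$ such that, as
$\eps\to0$, $v^\eps\to v$ uniformly and $\Delta v^\eps\to\Delta v$
boundedly almost everywhere on $V$.
\end{proposition}
{\bf Proof.} {\itshape Step 1.} The upper semicontinuous regularization
of $v$ is psh (\cite{CIL}, Lemma 4.2) and does not exceed $f$. Hence $v$
is psh. Since $w\leq v\leq f$, we have $v=f$ within some distance $d>0$ of
$\partial V$. Extend $v$ by $w$ to a neighborhood of $\bar V$.

Let $v_*$ be the lower semicontinuous regularization of $v$. If
$v_*(z)<f(z)$ and a $C^2$ function $\varphi$ touches $v_*$ from below at
$z$, then
\begin{equation}\label{E:super}
\min_\alpha L_\alpha\varphi(z)\leq0.
\end{equation}
Indeed, otherwise for small $\eps,r$ the function
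$\varphi+\eps(r^2/2-|x-z|^2)$ is psh and less than $f$ on
$\{|x-z|<r\}$, and less than $v$ near the boundary of this ball. Its
maximum with $v$ is a competitor which exceeds $v$ somewhere near $z$, a
contradiction.

{\itshape Step 2.} For $x,y,z\in\bar V$ put $p=x-z$, $q=y-z$, and
$$\Phi(x,y,z)=A(|p|^4+|q|^4)+|p+q|^2.$$
Fix $\alpha$ and write $s=s_\alpha$, $b=b_\alpha$. Let $S$ be the
$3N\times4$ matrix with the blocks $s(x),s(y),s(z)$. Consider the operator
$$G_\alpha\Psi=\tr(S^t\,D^2\Psi\,S)+b(x)\cdot D_x\Psi+b(y)\cdot D_y\Psi
+b(z)\cdot D_z\Psi.$$
By Lemma \ref{L:chart}(c),
$$G_\alpha|p|^4\leq12|p|^2|s(x)-s(z)|^2+4|p|^2p\cdot(b(x)-b(z))
\leq(\lambda-1)|p|^4,$$
and similarly for $q$. By Taylor's formula,
$$s(x)+s(y)-2s(z)=\partial_{p+q}s(z)+O(|p|^2+|q|^2),$$
and similarly for $b$. Hence
\begin{align*}
G_\alpha|p+q|^2&=2|s(x)+s(y)-2s(z)|^2+2(p+q)\cdot(b(x)+b(y)-2b(z))\\
&\leq(4\mu^2+2\mu+1)|p+q|^2+C(|p|^4+|q|^4),
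\end{align*}
with $C$ independent of $\alpha$. Choosing $A\geq\max(C,1)$ we get
\begin{equation}\label{E:G}
G_\alpha\Phi\leq\lambda\Phi\quad\mbox{for all }\alpha.
\end{equation}

{\itshape Step 3.} Choose $R$ so large that $Rd^2>2\sup|v|$ and
$f(x)+f(y)-2f(z)\leq2R\sqrt\Phi$ on $\bar V^3$. We claim that for every
$\delta>0$
\begin{equation}\label{E:three}
v(x)+v(y)-2v_*(z)\leq R(\delta+\Phi/\delta)\quad\mbox{on }\bar V^3.
\end{equation}
Suppose not. The difference of the two sides is upper semicontinuous, so
it attains a positive maximum at some $(x,y,z)$. Since
$\delta+\Phi/\delta\geq2\sqrt\Phi$ and $v\leq f$, the choice of $R$ gives
$v_*(z)<f(z)$ and $|p|,|q|<d$. So $z$ is at distance at least $d$ from
$\partial V$, and $x,y,z\in V$.

Put $\Psi=R\Phi/\delta$ and $H=D^2\Psi(x,y,z)$. By the theorem on sums
(\cite{CIL}, Theorem 3.2), for every $\eps>0$ there are symmetric matrices
$X_1,X_2,X_3$ with
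$$\operatorname{diag}(X_1,X_2,X_3)\leq H+\eps H^2$$
such that $(D_x\Psi,X_1)$, $(D_y\Psi,X_2)$, $(D_z\Psi,X_3)$ lie in the
closed second order superjets of $v$ at $x$, of $v$ at $y$, and of $-2v_*$
at $z$ respectively. The inequality (\ref{E:super}) passes to closed
subjets by continuity. Thus for some $\alpha$
$$\tr(s(z)^tX_3s(z))+b(z)\cdot D_z\Psi\geq-2\lambda v_*(z).$$
Since $v$ is psh, for the same $\alpha$ we have
$$\tr(s(x)^tX_1s(x))+b(x)\cdot D_x\Psi\geq\lambda v(x),$$
and likewise at $y$. Adding the three inequalities and using (\ref{E:G}),
we obtain
$$\lambda\big(v(x)+v(y)-2v_*(z)\big)\leq G_\alpha\Psi+O(\eps)
\leq\lambda R\Phi/\delta+O(\eps).$$
For small $\eps$ this contradicts the positivity of the maximum. This
proves (\ref{E:three}).

{\itshape Step 4.} Minimize the right hand side of (\ref{E:three}) over
$\delta$. For $x=y=z$ we get $v=v_*$, so $v$ is continuous. For $q=-p$ we
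get
$$v(z+p)+v(z-p)-2v(z)\leq C|p|^2.$$
Thus $v$ is Lipschitz, and $C\cdot Id-D^2v$ is a non-negative matrix
valued measure. The sum $L$ of the operators $L_\alpha$ over the $N$
coordinate vectors is uniformly elliptic. The inequality $Lv\geq0$
therefore bounds the trace of this measure by a multiple of the Lebesgue
measure. Hence $v\in C^{1,1}$.

Almost everywhere $v$ has a second order Taylor expansion. At such points
of $\{v<f\}$ the form $\Delta v\geq0$ is degenerate by (\ref{E:super}), so
$(\Delta v)^n=0$.

Let $\varrho_\eps$ be a standard mollifier. Since $v\in C^{1,1}$ and the
coefficients of $L_\alpha$ are Lipschitz,
$$L_\alpha(v*\varrho_\eps)=(L_\alpha v)*\varrho_\eps+O(\eps)\geq-C\eps.$$
So $v^\eps=v*\varrho_\eps-C'\eps$ has the required properties if $C'$ is
large. \qed

\begin{theorem}\label{T:approx}
Let $u$ be psh on an open set $U\subset B$, and let $V\Subset U$ be a
ball. There are smooth strictly psh functions $u_j$ near $\bar V$ such
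that $u_j>u_{j+1}$ and $u_j\to u$ pointwise on $\bar V$. Consequently
$P'(M)=P''(M)$.
\end{theorem}
{\bf Proof.} Take a concentric ball $V'$ with $V\Subset V'\Subset U$, and
smooth functions $g_j$ strictly decreasing to $u$ on $\overline{V'}$. It
suffices to find, for any continuous $g>u$ on $\bar V$, a smooth strictly
psh function lying strictly between $u$ and $g$ on $\bar V$. One then
takes $g=\min(g_j,u_{j-1})$ inductively.

By Dini's lemma $g_l<g$ on $\bar V$ for some $l$. Let $a$ be a barrier for
$(V,V',\sup_{V'}|g_l|+2)$. Apply Proposition \ref{P:envelope} on $V'$ to
$f=m_1(a,g_l)$ and $w=a-1$. The envelope satisfies $u\leq v\leq g_l<g$ on
$\bar V$. For $y\in B$ and small $c>0$ the function $\rho=|x-y|^2+c$ is
positive and psh. The function $v^\eps+\delta\rho$ is as required, if
first $\delta$ and then $\eps$ are chosen small.

If $u$ is continuous, then the convergence is uniform by Dini's lemma. \qed

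\begin{lemma}\label{L:hartogs}
Let $K$ be a compact subset of an open set $U\subset B$.

(1) One has $\sup_Ku\leq C\int_U|u|$ for all psh $u$ on $U$.

(2) Let $u_j,u$ be psh on $U$, and let $u_j\to u$ in $L^1_{loc}$. If $g$ is
continuous and $u<g$ on $K$, then $u_j<g$ on $K$ for large $j$.
\end{lemma}
{\bf Proof.} Apply the local maximum principle (\cite{GT}, Theorem 9.20)
to the operator $L$ from Step 4 above. For smooth $\varphi$, $y\in K$ and
small $r$ it gives
$$\sup_{|x-y|<r}(u-\varphi)\leq Cr^{-N}\int_{|x-y|<2r}(u-\varphi)_+
+Cr^2\sup|L\varphi|.$$
This holds for smooth psh $u$, hence for all psh $u$ by Theorem
\ref{T:approx}. Taking $\varphi=0$ we get (1). For (2), choose $\varphi$
with $u<\varphi$ near $K$ and $\varphi<g$ on $K$. Apply the inequality to
$u_j$, and let $j\to\infty$ and then $r\to0$. This gives
$\limsup_j\sup_K(u_j-\varphi)\leq0$. \qed

\section{Capacities and two inequalities.}\label{S:capacity}

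For $0\leq p\leq n-1$ and an open set $G\subset B$ define
$$c_p(G)=\sup\Big\{\int_G(\Delta w)^p\wedge\beta^{n-p}\,\Big|\
w\in C^\infty(B)\mbox{ is psh},\ -1\leq w\leq0\Big\}.$$
For any $E\subset B$ let $c_p(E)$ be the infimum of $c_p(G)$ over open
$G\supset E$. This set function is monotone, subadditive, and continuous
along increasing unions of open sets. By (B4) it is finite on relatively
compact sets. Replacing $w$ by $(w-1)/2$ shows that
$c_{p-1}\leq2^pc_p$.

Fix $1\leq k\leq n$, and put
$$\|f\|_{k,E}^k=k\int_0^\infty t^{k-1}c_{k-1}(E\cap\{|f|>t\})\,dt.$$
We set $u-v=0$ at the points where $u=v=-\infty$. The quantity
$\|f\|_{k,E}$ is homogeneous, monotone in $|f|$, and satisfies
$$\|f+g\|_{k,E}\leq2\|f\|_{k,E}+2\|g\|_{k,E}.$$
We call it a norm in spite of the factor 2. For open $U\Subset B$ we have
$$\|f\|_{L^k(U)}\leq C\|f\|_{k,U}\leq C'\sup_U|f|.$$
If continuous functions $f_j\geq0$ increase to $f$ on an open set $U$, then
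\begin{equation}\label{E:fatou}
\|f\|_{k,U}=\lim_j\|f_j\|_{k,U}.
\end{equation}

\begin{lemma}\label{L:local}
Let $K$ be a compact subset of an open set $U\subset B$. There is $C$ such
that
$$\int_E(\Delta w)^p\wedge\beta^{n-p}\leq Cc_p(E)$$
for all Borel sets $E\subset K$ and all smooth psh $w$ on $U$ with
$|w|\leq1$.
\end{lemma}
{\bf Proof.} Covering $K$ by finitely many balls, we may assume that
$E\subset V\Subset V'\Subset U$ with $V,V'$ concentric balls. Let $a$ be a
barrier for $(V,V',3)$. The function $w'=m_1(a,w)$ equals $w$ on $V$. It
extends by $a-1$ from $V'$ to a smooth psh function on $B$, bounded by a
constant $C_1$ independent of $w$. Now use $(w'-C_1)/(2C_1)$ in the
definition of $c_p$. \qed

\medskip

By this lemma the capacities of two adapted charts are comparable on
compact subsets of their intersection, and hence so are the norms. So the
following definition does not depend on the charts.

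\begin{definition}
A psh section $h$ belongs to $\cd_k(M)$ if every point has a neighborhood
$U$, relatively compact in an adapted chart, with $\|h\|_{k,U}<\infty$. We
say that $h_j\to h$ {\itshape in} $\cd_k$ if every point has such a
neighborhood with $\|h_j-h\|_{k,U}\to0$.
\end{definition}

The class $\cd_k(M)$ is a convex cone, and it contains the locally bounded
psh sections. Together with $h$ it contains every psh section $g\geq h$.
We have $\cd_n\subset\dots\subset\cd_1$, and $\cd_1$ consists of all psh
sections.

The first inequality strengthens (B4).

\begin{proposition}\label{P:direct}
Let $K$ be a compact subset of an open set $U\Subset B$.

(1) Let $u\leq-1$ be smooth and psh on $U$, and let $g\geq|u|$ be
continuous. Then for $0\leq p\leq k-1$
$$\int_Kg^{k-p}(\Delta u)^p\wedge\beta^{n-p}\leq C\|g\|_{k,U}^k.$$

(2) Let $f$ be smooth on $U$, let $u_2,\dots,u_k$ be smooth and psh on $U$,
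and let $\phi$ be a smooth $(\Lambda^k)^*$-valued density supported in $K$.
Then
$$|\langle\Delta f\wedge\Delta u_2\wedge\dots\wedge\Delta u_k,\phi\rangle|
\leq C\|\phi\|_{C^2}\|f\|_{k,U}\prod_{i=2}^k\|u_i\|_{k,U}.$$
The constants depend only on $K$, $U$ and the chart.
\end{proposition}
{\bf Proof.} (1) For $i\geq0$ let $E_i=K\cap\{2^i\leq g<2^{i+1}\}$. The
smooth psh function $m_1(-2^{i+1},u)$ equals $u$ near $E_i$, and its
modulus is at most $2^{i+2}$. By Lemma \ref{L:local}, the integral over
$E_i$ is at most
$$C2^{ik}c_p(E_i)\leq C'\int_{2^{i-1}}^{2^i}t^{k-1}
c_{k-1}(U\cap\{g>t\})\,dt.$$
It remains to sum over $i$.

(2) By homogeneity we may assume that the norms of $f$ and of all $u_i$
equal 1. Choose an open set $U'$ with $K\subset U'\Subset U$. By Lemma
\ref{L:hartogs}(1) there is a uniform constant $C_0>0$ such that
$u=\sum_iu_i-C_0\leq-1$ on $U'$. Put
$T=\Delta u_2\wedge\dots\wedge\Delta u_k$. By (B2),
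$\langle\Delta f\wedge T,\phi\rangle=\langle fT,\Delta^*\phi\rangle$, where
$\Delta^*$ is the adjoint operator. Since $0\leq\Delta u_i\leq\Delta u$,
(B3) bounds the modulus of this number by
$$C\|\phi\|_{C^2}\int_K|f|(\Delta u)^{k-1}\wedge\beta^{n-k+1}.$$
Now apply (1) on $U'$ with $g=|u|+|f|$ and $p=k-1$. \qed

\medskip

For the second inequality we use Lemma \ref{L:chart}(b). Recall that
$\beta=\Delta(-1)$. So if $u,v$ are smooth and $u-v$ has compact support,
then
\begin{equation}\label{E:parts}
\int\big((\Delta v)^p-(\Delta u)^p\big)\wedge\beta^{n-p}=
\sum_{i=0}^{p-1}\int(u-v)\,\beta^*\wedge(\Delta u)^i\wedge
(\Delta v)^{p-1-i}\wedge\beta^{n-p}.
\end{equation}

\begin{lemma}[Comparison principle]\label{L:comparison}
Let $u,v$ be smooth and psh on an open set $U\subset B$, with
$\{v<u\}\Subset U$. Then for $0\leq p\leq n$
$$\int_{\{v<u\}}(\Delta u)^p\wedge\beta^{n-p}\leq
\int_{\{v<u\}}(\Delta v)^p\wedge\beta^{n-p}.$$
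\end{lemma}
{\bf Proof.} Let $m=m_\eps(u,v)\geq v$. By (\ref{E:parts}),
$\int((\Delta v)^p-(\Delta m)^p)\wedge\beta^{n-p}\geq0$. By (\ref{E:max}),
the integrand vanishes outside $\{v<u\}$, and $\Delta m\geq\Delta u$ on
$\{u\geq v+2\eps\}$. Since $\Delta m\geq0$ everywhere, the lemma follows as
$\eps\to0$. \qed

\begin{proposition}\label{P:reverse}
Let $v\leq u$ be smooth psh functions on an open set $U\subset B$ which
coincide outside a compact subset. Then
\begin{equation}\label{E:reverse}
\|u-v\|_{k,U}^k\leq C\int_U\big((\Delta v)^k-(\Delta u)^k\big)
\wedge\beta^{n-k},
\end{equation}
where $C$ depends only on the chart.
\end{proposition}
{\bf Proof.} Let $w$ be a competitor in the definition of $c_{k-1}$, and
let $t>0$. The psh function $g=u-t+tw$ satisfies $\Delta g\geq t\Delta w$
and
$$\{u-v>2t\}\subset\{v<g\}\subset\{u-v>t\}.$$
Apply Lemma \ref{L:comparison} to $g$ and $v$, and take the supremum over
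$w$:
$$t^{k-1}c_{k-1}(\{u-v>2t\})\leq
\int_{\{u-v>t\}}(\Delta v)^{k-1}\wedge\beta^{n-k+1}.$$
Integration in $t$ gives
$$\|u-v\|_{k,U}^k\leq k2^k\int(u-v)(\Delta v)^{k-1}\wedge\beta^{n-k+1}.$$
Since $\beta\leq C\beta^*$, the last integral is bounded by a multiple of
the term $i=0$ in (\ref{E:parts}) with $p=k$. The other terms are
non-negative. \qed

\section{Products and convergence theorems.}\label{S:products}

We show first that smooth psh functions are locally dense in $\cd_k$. Note
that if $\|u\|_{k,V}<\infty$, then by dominated convergence
\begin{equation}\label{E:tail}
\|u\|_{k,V\cap\{u<-t\}}\to0\quad\mbox{as }t\to\infty.
\end{equation}

\begin{lemma}\label{L:dense}
Let $U\subset B$ be open, and let $u\in\cd_k(U)$.

(1) If smooth psh functions $u_j$ decrease to $u$, then $u_j\to u$ in
$\cd_k$.

(2) If psh functions $h_j$ converge to $u$ in $L^1_{loc}$, then
$\max(h_j,u)\to u$ in $\cd_k$.
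\end{lemma}
{\bf Proof.} (1) Let $V\Subset V'\Subset U$ be concentric balls.
Subtracting a constant, we may assume that $u_1\leq0$ on $\overline{V'}$.
Let $t\geq2$, and let $a$ be a barrier for $(V,V',t)$. The functions
$v_j=m_1(a,u_j)$ extend by $a-1$ from $V'$ to $B$. They are smooth, psh and
uniformly bounded, and they decrease to a function $v$. By (B4) the numbers
$$\mu_j=\int_{V'}(\Delta v_j)^k\wedge\beta^{n-k}$$
are bounded. By Proposition \ref{P:reverse},
$$\|v_j-v_l\|_{k,V'}^k\leq C(\mu_l-\mu_j)\quad\mbox{for }l\geq j.$$
So $\mu_j$ is non-decreasing and converges. Letting $l\to\infty$ and using
(\ref{E:fatou}), we get $\|v_j-v\|_{k,V'}\to0$.

On $V\cap\{u\geq-t\}$ we have $u_j-u=v_j-v$. On the rest of $V$ we have
$|u_j-u|\leq|u|$. Hence
$$\limsup_j\|u_j-u\|_{k,V}\leq2\|u\|_{k,V\cap\{u<-t\}},$$
and (1) follows from (\ref{E:tail}).

(2) On a closed ball take the functions $u_l>u$ of Theorem \ref{T:approx}.
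By Lemma \ref{L:hartogs}(2), for fixed $l$ and all large $j$ we have
$u\leq\max(h_j,u)\leq u_l$ there. Now apply (1). \qed

\begin{theorem}\label{T:product}
Let $1\leq k\leq n$. There is a unique way, compatible with restriction to
open subsets of $M$, to assign to sections $h_1,\dots,h_k$ of class $\cd_k$
a positive $\Lambda^k$-valued measure
$\Delta h_1\wedge\dots\wedge\Delta h_k$ so that:

(1) for smooth sections it is the pointwise product;

(2) if $h_i^j\to h_i$ in $\cd_k$ for every $i$, then
$\bigwedge_i\Delta h_i^j\to\bigwedge_i\Delta h_i$ weakly as measures.

\noindent For continuous sections this is the product of \cite{A2}.
Moreover, let $K$ be a compact subset of an open set $U\Subset B$. Then
\begin{equation}\label{E:CLN}
\int_K\Delta h_1\wedge\dots\wedge\Delta h_k\wedge\beta^{n-k}\leq
C\prod_{i=1}^k\|h_i\|_{k,U}.
\end{equation}
If $\|h_i\|_{k,U},\|g_i\|_{k,U}\leq R$ for all $i$, and $\phi$ is smooth and
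supported in $K$, then
\begin{equation}\label{E:lip}
\Big|\Big\langle\bigwedge_i\Delta h_i-\bigwedge_i\Delta g_i,\phi
\Big\rangle\Big|\leq CR^{k-1}\|\phi\|_{C^2}\sum_{i=1}^k\|h_i-g_i\|_{k,U}.
\end{equation}
\end{theorem}
{\bf Proof.} For smooth psh functions both estimates follow from
Proposition \ref{P:direct}(2). For (\ref{E:CLN}) take $f=h_1$, and let
$\phi$ be the wedge product with $\beta^{n-k}$ times a cutoff function. For
(\ref{E:lip}) change one factor at a time and take $f=h_i-g_i$.

Let $h_i\in\cd_k$. By Theorem \ref{T:approx} and Lemma \ref{L:dense}(1), on
any small ball there are smooth psh functions $h_i^j\to h_i$ in $\cd_k$. By
the smooth case of the two estimates, their products have locally bounded
masses and converge as distributions. Hence they converge weakly to a
positive measure. By the smooth case of (\ref{E:lip}) the limit does not
depend on the approximating sequences. So the limits on different balls
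agree on the intersections and define the product. This also proves
uniqueness.

The two estimates pass to the limit on small balls, with larger constants,
and a partition of unity gives them for all $K$ and $U$. They imply (2).
For continuous $h_i$ the approximations of Theorem \ref{T:approx} converge
uniformly, so we recover the definition of \cite{A2}. \qed

\begin{proposition}\label{P:reverse2}
Let $U\subset B$ be a ball. The inequality (\ref{E:reverse}) holds for all
$v\leq u$ in $\cd_k(U)$ which coincide outside a compact set $K\subset U$.
\end{proposition}
{\bf Proof.} The signed measure in (\ref{E:reverse}) is supported in $K$.
Choose a ball $V$ and an open set $W$ with $K\subset W\Subset V\Subset U$.
Let $u_j,v_j$ be the approximations of $u,v$ on $\bar V$ given by Theorem
\ref{T:approx}. On $\bar V\setminus W$ we have $u=v<v_j$. By Dini's lemma
$u_{l(j)}<v_j$ there for some $l(j)\geq j$. Put
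$$\tilde u_j=m_{1/j}(u_{l(j)},v_j).$$
This smooth psh function is at least $v_j$, and it equals $v_j$ outside
$W$. Also
$$|\tilde u_j-u|\leq1/j+|u_j-u|+|v_j-v|,$$
so $\tilde u_j\to u$ in $\cd_k(V)$. Apply Proposition \ref{P:reverse} to
$v_j\leq\tilde u_j$. In the integral we may insert a function from
$C_c^\infty(V)$ equal to 1 on $W$. Then Theorem \ref{T:product}(2) allows us
to pass to the limit. \qed

\begin{theorem}\label{T:monotone}
Let $h_j,h\in\cd_k(M)$. Then $h_j\to h$ in $\cd_k$ in each of the following
cases:

(1) $h_j$ decreases to $h$;

(2) $h_j$ increases, and converges to $h$ almost everywhere;

(3) the $h_j$ are locally uniformly bounded above, $h_j\geq g$ for some
$g\in\cd_k(M)$, and $c_{k-1}(K\cap\{|h_j-h|>t\})\to0$ for every $t>0$ and
every compact subset $K$ of an adapted chart.
\end{theorem}
{\bf Proof.} Case (1) follows from Lemma \ref{L:dense}(2). Case (3) is
dominated convergence in the integral defining the norm, since locally
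$|h_j-h|\leq|g|+|h|+C$.

Consider case (2). Let $V\Subset V'\Subset B$ be concentric balls. We may
assume that $h\leq0$ on $\overline{V'}$. Let $a$ be a barrier for
$(V,V',t)$, and put $v_j=\max(h_j,a)$, $v=\max(h,a)$ on $V'$. These psh
functions are uniformly bounded, $v_j\leq v$, and all of them equal $a$
where $a\geq0$. Choose a non-negative $\eta\in C_c^\infty(V')$ equal to 1 on
$\{a\leq0\}$. For bounded psh functions on $V'$ consider the symmetric
expression
$$F(u_1,\dots,u_k)=\int\eta\,\Delta u_1\wedge\dots\wedge\Delta u_k\wedge
\beta^{n-k}.$$
By Proposition \ref{P:reverse2} the non-negative numbers
$F(v_j,\dots,v_j)$ are non-increasing. So they converge, and the same
proposition gives
\begin{equation}\label{E:cauchy}
\|v_l-v_j\|_{k,V'}\to0\quad\mbox{as }j,l\to\infty.
\end{equation}

Next, for fixed $u_2,\dots,u_k$ we have
\begin{equation}\label{E:separate}
F(v_l,u_2,\dots,u_k)\to F(v,u_2,\dots,u_k).
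\end{equation}
Indeed, if $u_2,\dots,u_k$ are smooth, then $F(\cdot,u_2,\dots,u_k)$ is
integration against a smooth density, and $v_l\to v$ in $L^1$. In general,
approximate $u_2,\dots,u_k$ in $\cd_k$ by smooth psh functions on a ball
containing the support of $\eta$. By (\ref{E:lip}) the error is small
uniformly in $l$.

Now replace the arguments of $F(v_j,\dots,v_j)$ by $v$ one at a time. By
(\ref{E:separate}) and (\ref{E:lip}),
$$|F(v,\dots,v)-F(v_j,\dots,v_j)|\leq C\limsup_{l\to\infty}
\|v_l-v_j\|_{k,V'}.$$
This tends to zero by (\ref{E:cauchy}). Proposition \ref{P:reverse2} then
gives $\|v-v_j\|_{k,V'}\to0$.

On $V\cap\{h_1\geq-t\}$ we have $h-h_j=v-v_j$, and on the rest of $V$ we
have $|h-h_j|\leq|h_1|$. We conclude by (\ref{E:tail}). \qed

\medskip

Theorem \ref{T:product}(2) has the following converse.

\begin{theorem}\label{T:converse}
Let $h_j,h\in\cd_k(B)$ coincide outside a fixed compact subset of $B$, and
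let $h_j\to h$ in $L^1_{loc}$. Then $(\Delta h_j)^k\to(\Delta h)^k$ weakly if
and only if $\|h_j-h\|_{k,B}\to0$.
\end{theorem}
{\bf Proof.} Only the necessity has to be proved. Put $g_j=\max(h_j,h)$. By
Lemma \ref{L:dense}(2), $\|g_j-h\|_{k,B}\to0$, and hence
$(\Delta g_j)^k\to(\Delta h)^k$. By Proposition \ref{P:reverse2},
$$\|g_j-h_j\|_{k,B}^k\leq C\int\big((\Delta h_j)^k-(\Delta g_j)^k\big)
\wedge\beta^{n-k}.$$
The measures on the right are supported in a fixed compact set and tend
weakly to zero. So $\|g_j-h_j\|_{k,B}\to0$ as well. \qed

\section{The maximal domain.}\label{S:domain}

Let us say that a psh section $h$ has {\itshape bounded $k$-masses} if, for
every open $U\subset M$ and every sequence of smooth psh sections $h_j$
decreasing to $h$ on $U$, the masses of $(\Delta h_j)^k$ are bounded on
compact subsets of $U$. This property is necessary for any definition of
$(\Delta h)^k$ which is continuous along decreasing sequences.

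\begin{theorem}\label{T:domain}
(1) For a psh section $h$ the following are equivalent:
\begin{itemize}
\item[(i)] $h\in\cd_n(M)$;
\item[(ii)] there is a $\Lambda^n$-valued measure to which
$(\Delta h_j)^n$ converges weakly on $U$, whenever $U\subset M$ is open and
smooth psh sections $h_j$ decrease to $h$ on $U$;
\item[(iii)] $h$ has bounded $n$-masses.
\end{itemize}

(2) Let $1\leq k\leq n$. If $h$ has bounded $k$-masses, then every point has
a neighborhood $W$ such that $c_{k-1}(W\cap\{h<-t\})=O(t^{-k})$ as
$t\to\infty$.
\end{theorem}

We fix some notation for the proof. Represent $h$ by a function $u$ in an
adapted chart $B$. Let $V=\{\psi<0\}\Subset B$ be a ball, where
$\psi=|x-y|^2-r^2$. Let $u_j$ be the approximations of $u$ on $\bar V$ from
Theorem \ref{T:approx}, and put $C_0=\sup_V|u_1|+2$. Let $W\Subset V$ be
open. Choose $\eta\in C_c^\infty(V)$ with $0\leq\eta\leq1$ and $\eta=1$ on
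$W$, and let $Q$ be the support of $\eta$.

\begin{lemma}\label{L:uniform}
If $u$ has bounded $k$-masses, then there is $S<\infty$ such that
$$\int_Q(\Delta v)^k\wedge\beta^{n-k}\leq S$$
for every smooth psh function $v$ near $\bar V$ with $u<v\leq C_0$ on
$\bar V$.
\end{lemma}
{\bf Proof.} Suppose not. Then for every $j$ there is such a function $v_j$
for which the integral exceeds $j^{k+1}$. Put
$$w_j=(1-1/j)u_j+v_j/j.$$
These functions are smooth and psh, and
$\int_Q(\Delta w_j)^k\wedge\beta^{n-k}\geq j$. Also
$$u<w_j\leq C_0+(1-1/j)(u_j-C_0)\quad\mbox{on }\bar V,$$
and the right hand side decreases to $u$. By Dini's lemma a subsequence of
$w_j$ decreases to $u$. This contradicts the assumption. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{T:domain}.} (1) Theorem \ref{T:product}
and Lemma \ref{L:dense} give (i)$\Rightarrow$(ii), and
(ii)$\Rightarrow$(iii) is clear. Assume (iii). We will bound
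$\|u_1-u_j\|_{n,W}$ independently of $j$.

Fix $j$. Choose $A$ so large that $a=u_1+1+A\psi$ is psh near $\bar V$ and
$a\leq u_j$ on $Q$. Put
$$f_0=(1-\eta)u_1+\eta u_j,\qquad f=m_{1/3}(a,f_0).$$
Then $f\geq a-1/3$, with equality near $\partial V$. So Proposition
\ref{P:envelope} applies. Let $v$ be the envelope of $f$, and let $v^\eps$ be
its smooth approximations.

We have $u_j\leq f\leq u_1+1$ on $\bar V$, $f=u_j$ on $W$, and $f\geq u_1$
outside $Q$. Consequently:
\begin{itemize}
\item $u_j\leq v\leq u_1+1$, and $v=u_j$ on $W$;
\item the open set $\Omega=\{v<u_1\}$ is relatively compact in $V$;
\item $v<f$ on $\Omega\setminus Q$, so $(\Delta v)^n=0$ almost everywhere
there.
\end{itemize}
For small $\eps$ we have $|v^\eps-v|<1$ and $u<v^\eps\leq C_0$ on $\bar V$. By
Lemma \ref{L:uniform} and dominated convergence,
$$\int_\Omega(\Delta v^\eps)^n\leq S+\int_{\Omega\setminus Q}
(\Delta v^\eps)^n\leq S+1$$
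if $\eps$ is small enough. Let $g=m_1(u_1-1,v^\eps)\geq v^\eps$. Outside
$\Omega$ we have $v^\eps>u_1-1$, so there $g=v^\eps$ and
$\Delta g=\Delta v^\eps$. Proposition \ref{P:reverse} gives
$$\|g-v^\eps\|_{n,V}^n\leq C\int_\Omega(\Delta v^\eps)^n\leq C(S+1),$$
where $C$ depends only on the chart. On $W$ we have $g\geq u_1-2$ and
$v^\eps<u_j+1$, so
$$0\leq u_1-u_j\leq g-v^\eps+3.$$
Hence $\|u_1-u_j\|_{n,W}$ is bounded independently of $j$. By
(\ref{E:fatou}), $\|u_1-u\|_{n,W}<\infty$. This proves (i).

(2) Let $w$ be a competitor in the definition of $c_{k-1}$, and let $t>0$.
The function $v=m_1(t(w-1)/2,u_j)$ satisfies the assumptions of Lemma
\ref{L:uniform}. On the set $\{u_j<-t-2\}$ it equals $t(w-1)/2-1$, so
$\Delta v\geq\frac t2(\Delta w+\beta)$ there. Hence
$$(t/2)^k\int_{W\cap\{u_j<-t-2\}}(\Delta w)^{k-1}\wedge\beta^{n-k+1}\leq S.$$
Let $j\to\infty$ and take the supremum over $w$. We get
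$c_{k-1}(W\cap\{u<-t-2\})\leq2^kSt^{-k}$. \qed

\section{An energy criterion and special cases.}\label{S:special}

Membership in $\cd_k$ can be tested on a single approximating sequence. For
$k=n$ the following criterion is the analogue of B\l ocki's \cite{B2}.

\begin{proposition}\label{P:energy}
Let $u$ be psh on an open set $U\subset B$, and let smooth psh functions
$u_j\leq-1$ decrease to $u$. Then $u\in\cd_k(U)$ if and only if the measures
\begin{equation}\label{E:energy}
|u_j|^{k-p}(\Delta u_j)^p\wedge\beta^{n-p},\qquad 0\leq p\leq k-1,
\end{equation}
are bounded on compact subsets of $U$, uniformly in $j$.
\end{proposition}
{\bf Proof.} The necessity follows from Proposition \ref{P:direct}(1). For
the sufficiency, take open sets $W\Subset W'\Subset W''\Subset U$ and write
$v=u_j$. By (\ref{E:fatou}) it is enough to bound $\|v\|_{k,W}$ by the masses
of (\ref{E:energy}) on $W''$.

Choose $\eta\in C_c^\infty(W')$ with $0\leq\eta\leq1$ and $\eta=1$ on $W$.
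Choose $A>0$ such that $4\eta-A$ is psh. For $t>0$ and a competitor $w$ for
$c_{k-1}$ consider the psh functions
$$v_t=m_t(-4t,v)-At,\qquad g=t(w+4\eta-5-A).$$
Since $\max(v,-5t)\leq v_t+At\leq\max(v,-4t)$, we have
$$W\cap\{v<-2t\}\subset\{v_t<g\}\subset\{\eta>0\}\cap\{v<-t\}.$$
Also $\Delta g\geq t\Delta w$. In the formula (\ref{E:max}) for
$\Delta m_t(-4t,v)$, the term with $\chi''$ vanishes unless $4t<|v|<6t$. Hence
on $\{v<-t\}$
$$\Delta v_t\leq C\Theta,\qquad\Theta:=\Delta v+|v|\beta+|v|^{-1}\sigma(dv).$$
Lemma \ref{L:comparison} now gives
$$t^{k-1}c_{k-1}(W\cap\{v<-2t\})\leq C\int_{W'\cap\{v<-t\}}
\Theta^{k-1}\wedge\beta^{n-k+1}.$$
Integrating in $t$ we get
$$\|v\|_{k,W}^k\leq C\int_{W'}|v|\,\Theta^{k-1}\wedge\beta^{n-k+1}.$$
Since $\sigma(dv)^2=0$, the integrand is a linear combination of the forms
(\ref{E:energy}) and of the forms $|v|^{q-2}\sigma(dv)\wedge T$, where
$q=k-p\geq2$ and $T=(\Delta v)^p\wedge\beta^{n-p-1}$. By (\ref{E:chain}),
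$$q(q-1)|v|^{q-2}\sigma(dv)\leq\Delta|v|^q+q|v|^{q-1}\Delta v.$$
Multiply by $T$ and by a cutoff function, and integrate the first term by
parts using (B2). This gives
\begin{equation}\label{E:gradient}
\int_{W'}|v|^{q-2}\sigma(dv)\wedge T\leq
C\int_{W''}\big(|v|^q\beta+|v|^{q-1}\Delta v\big)\wedge T.
\end{equation}
Both terms on the right are of the form (\ref{E:energy}). \qed

\begin{corollary}
A psh section belongs to $\cd_2(M)$ if and only if it is of class
$W^{1,2}_{loc}$. In particular, if $\dim_\RR M=8$, then the psh sections of
class $W^{1,2}_{loc}$ form the exact domain of the Monge-Amp\`ere operator.
\end{corollary}
{\bf Proof.} Work on a ball, subtract a constant from $u$, and take smooth
psh functions $u_j\leq-1$ decreasing to $u$. If $u\in\cd_2$, then
(\ref{E:energy}) and (\ref{E:gradient}) with $k=2$, $p=0$ show that $u_j$ is
bounded in $W^{1,2}_{loc}$. Hence $u\in W^{1,2}_{loc}$.

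Conversely, let $u\in W^{1,2}_{loc}$, and let $\eta$ be a cutoff function. The
operator $f\mapsto\Delta f\wedge\beta^{n-1}$ is linear and uniformly elliptic.
Integrate by parts once in the inequality
$$\int\eta^2(u_j-u)\,\Delta u_j\wedge\beta^{n-1}\geq0,$$
and use $|u_j|\leq|u|$. We get
$\|\eta\,du_j\|_{L^2}^2\leq C(\|\eta\,du_j\|_{L^2}+1)$ with $C$ independent of
$j$. So $u_j$ is bounded in $W^{1,2}_{loc}$. Another integration by parts
bounds $\int\eta^2|u_j|\Delta u_j\wedge\beta^{n-1}$, and Proposition
\ref{P:energy} applies. \qed

\medskip

Finally, let $M$ be a hypercomplex manifold. As explained in \cite{A2}, the
theory of \cite{AV} is in general not a special case of the one based on the
Baston operator. Our proofs cover both.

\begin{theorem}
All the results above hold on any hypercomplex manifold of dimension $4n>4$,
if $\cl$ is the trivial bundle, $\Lambda^p$ is the bundle of real
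$(2p,0)$-forms in the sense of \cite{AV}, and $\Delta=\partial\partial_J$.
\end{theorem}
{\bf Proof.} The geometry entered only through (B1)--(B4). In the hypercomplex
setting (B1), (B3) and (B4) are established in \cite{AV}. Property (B2) holds
because $\partial\partial_Jh$ is both $\partial$-closed and
$\partial_J$-closed. \qed

\end{document}
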